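\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ep}{\varepsilon}
\newcommand{\w}{\mathbf w}
\newcommand{\z}{\mathbf z}
\newcommand{\nul}{\mathbf 0}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Cl}{\mathcal C}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}

\title{Abelian powers in automatic and morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the automatic, the primitive morphic and the pure morphic words that contain arbitrarily large abelian powers, and we show that the property is decidable. We also prove that subpolynomial abelian complexity forces such powers in every word that has boundedly many aligned blocks of each length $k^j$.
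\end{abstract}

\maketitle

\section{Introduction}
Large abelian powers can be avoided over two letters (\cite{dekking}), but not by a word of bounded abelian complexity (\cite{rsz}). Holub showed in \cite{holub} that they also occur in all paper-folding words, whose abelian complexity is unbounded. This leaves the question of what separates the words that contain arbitrarily large abelian powers from those that do not. A survey of the area is given in \cite{survey}.

For ordinary powers in fixed points of morphisms, the corresponding question was shown to be decidable in \cite{er}. In the abelian case, the algorithms of \cite{cr,rr} test one exponent at a time, and their hypotheses exclude eigenvalues of modulus one, which are responsible for logarithmic behavior such as that of the regular paper-folding word.

In this paper, we prove two results. The first one (Theorem \ref{main}) concerns words of \emph{bounded width}, that is, words with boundedly many aligned blocks of each length $k^j$. All automatic words and all paper-folding words are of this kind. We show that such a word contains arbitrarily large abelian powers whenever its abelian complexity is $n^{o(1)}$. The bound cannot be relaxed to $O(n^\eta)$ for any $\eta>0$. It is also beyond the reach of density bounds for arithmetic progressions, since sets of density $n^{-o(1)}$ need not contain three-term progressions (\cite{behrend}).

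The second result (Theorem \ref{criterion}) answers the question for automatic, primitive morphic and pure morphic words. Such a word contains arbitrarily large abelian powers if and only if some word in its orbit closure has polylogarithmic abelian complexity, and this is decidable. For the fixed point of a primitive morphism, the condition says that only one eigenvalue lies outside the closed unit disc. We do not settle the case of arbitrary morphic words, for which we show that the characterization fails.

The idea of adding error vectors that live at different scales is taken from \cite{holub}. There, the scales are chosen to carry identical vectors, which are computed explicitly. In our setting the vectors may differ at all scales, and we make them cancel by a rank argument adapted from work on the Sperner capacity of directed cycles (\cite{cfgls,alon}). The relation between eigenvalues and balance for primitive morphisms is due to Adamczewski (\cite{adam}). One implication of Theorem \ref{criterion}, for morphisms that are not uniform, uses the recent quasipolynomial bound in Szemer\'edi's theorem (\cite{openai}). Theorem \ref{main} and the automatic case do not depend on it.

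\section{Preliminaries}
The \emph{Parikh vector} $\Psi(u)\in\ZZ^A$ of a word $u$ over a finite alphabet $A$ counts the occurrences of each letter. An \emph{abelian $m$-power} is a nonempty word $u_1u_2\cdots u_m$ with $\Psi(u_1)=\dots=\Psi(u_m)$. We call the words $u_i$ its \emph{parts} and $m$ its \emph{exponent}.

Let $\norm{\cdot}$ be the maximum norm. The \emph{imbalance} $B(u)$ of a finite word $u$ is the maximum of $\norm{\Psi(y)-\Psi(y')}$ over factors $y,y'$ of $u$ with $|y|=|y'|$. The \emph{abelian complexity} $\rho_\w(n)$ of an infinite word $\w$ is the number of Parikh vectors of its factors of length $n$. Shifting a factor by one position changes each letter count by at most one. Hence any two factors $y,y'$ of $\w$ of length $n$ satisfy
\begin{align}\label{slide}
\norm{\Psi(y)-\Psi(y')}<\rho_\w(n).
\end{align}

Let $k\geq2$ and $\w=w_0w_1w_2\cdots$. A \emph{block of level $j$} is a word
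\[w_{xk^j}w_{xk^j+1}\cdots w_{(x+1)k^j-1},\qquad x\geq 0.\]
We say that $\w$ has \emph{width at most $\kappa$} in base $k$ if it has at most $\kappa$ distinct blocks of each level. It has \emph{bounded width} if this holds for some $k$ and $\kappa$.

All iterated morphisms are assumed to be non-erasing. A \emph{morphic word} is a word $\tau(\sigma^\omega(a))$, where $\sigma^\omega(a)$ is the infinite fixed point generated by a morphism $\sigma$ from a letter $a$, and $\tau$ is a \emph{coding}, that is, a letter-to-letter morphism. The word is \emph{pure morphic} if $\tau$ is the identity, \emph{primitive morphic} if $\sigma$ is primitive, and \emph{automatic} if all letters have images of the same length $k$ under $\sigma$ (see \cite{as}). In the last case, each block of level $j$ is $\tau(\sigma^j(b))$ for some letter $b$, so the width is bounded.

\section{The problem}\label{problem}
Until the end of Section \ref{mainproof}, we fix $k,\kappa,m\geq 2$ and a word $\w$ of width at most $\kappa$ in base $k$. Its alphabet $A$ has at most $\kappa$ letters.

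Let $Q$ be a set of $\kappa$ \emph{states}, and for each $j$ let $q\mapsto W_j(q)$ be a map of $Q$ onto the set of blocks of level $j$. Choose maps $t_{j,0},\dots,t_{j,k-1}$ of $Q$ into itself, written on the right, such that
\[W_{j+1}(q)=W_j(qt_{j,0})\,W_j(qt_{j,1})\cdots W_j(qt_{j,k-1}).\]

A \emph{window} is an interval $I=[i,j)$ of levels, and an \emph{$I$-number} is an integer $x$ with $0\leq x<k^{j-i}$. If $x$ has digits $x_{j-1},\dots,x_i$ in base $k$, starting from the most significant one, we put
\[t_I(x)=t_{j-1,x_{j-1}}\cdots t_{i,x_i}.\]
Let $P_I(q,x)$ be the Parikh vector of the prefix of $W_j(q)$ of length $xk^i$. This prefix is followed by the block $W_i(q\,t_I(x))$, so that
\begin{align}\label{step}
P_I(q,x+1)-P_I(q,x)=\Psi\big(W_i(q\,t_I(x))\big).
\end{align}

A \emph{progression in $I$ from $q$ to $q'$} is a sequence of $I$-numbers
\[X=(s,s+d,\dots,s+md),\qquad d\geq 0,\]
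each term $x$ of which satisfies $q\,t_I(x)=q'$. It is \emph{proper} if $d>0$. Its \emph{$\Delta$-vector} $\Delta(X)\in(\ZZ^A)^{m-1}$ has the entries
\[P_I(q,s+(h+1)d)-2P_I(q,s+hd)+P_I(q,s+(h-1)d),\qquad h=1,\dots,m-1.\]
Each entry is the difference of the Parikh vectors of two adjacent factors of $W_j(q)$ of length $dk^i$. Therefore
\begin{align}\label{size}
\norm{\Delta(X)}\leq B(W_j(q)),
\end{align}
and a proper progression with $\Delta(X)=\nul$ marks an abelian $m$-power in $W_j(q)$. We want to find such a progression.

\section{Additivity}
Let $I'=[i,j)$ and $I''=[h,i)$ be adjacent windows with union $I$. An $I'$-number $x'$ and an $I''$-number $x''$ together give the digits of the $I$-number $x=x'k^{i-h}+x''$. By the definitions,
\begin{align}\label{split}
t_I(x)=t_{I'}(x')\,t_{I''}(x''),\qquad P_I(q,x)=P_{I'}(q,x')+P_{I''}(q\,t_{I'}(x'),x'').
\end{align}
This yields a counterpart of the additivity lemma of \cite{holub}.

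\begin{lemma}[Additivity]\label{add}
Let $X'$ be a progression in $I'$ from $q$ to $q'$, and $X''$ a progression in $I''$ from $q'$ to $q''$. Then $X=k^{i-h}X'+X''$ is a progression in $I$ from $q$ to $q''$, and
\[\Delta(X)=\Delta(X')+\Delta(X'').\]
It is proper if at least one of $X'$ and $X''$ is proper.
\end{lemma}
\begin{proof}
If $X'$ and $X''$ have differences $d'$ and $d''$, then $X$ has difference $k^{i-h}d'+d''$. The rest follows from \eqref{split}, since $q\,t_{I'}(x')=q'$ for all terms $x'$ of $X'$.
\end{proof}

We may thus add vectors from different windows, but only one from each. The next lemma turns cancellation inside each window into cancellation across windows.

\begin{lemma}\label{rank}
Let $K\geq2$ and $b\geq0$. Consider $J$ nonempty lists of vectors from $\ZZ^D$. Suppose that each list has at most $K$ terms and has sum $\nul$, and that all vectors have norm at most $b$. If
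\begin{align}\label{many}
(2JKb+1)^D<\left(\frac K{K-1}\right)^J,
\end{align}
then there is a nonempty selection of vectors, at most one from each list, with sum $\nul$.
\end{lemma}
\begin{proof}
Suppose that there is no such selection. Let the $j$th list be $v_{j,1},\dots,v_{j,K_j}$. Then $K_j\geq2$, since no list contains $\nul$. We read the second index modulo $K_j$. As the list has sum $\nul$, the partial sum $\pi_j(x)=v_{j,1}+\dots+v_{j,x}$ is well defined for $x\in\ZZ/K_j\ZZ$. Put
\[\Omega=\prod_{j=1}^J\ZZ/K_j\ZZ,\qquad \pi(x)=\sum_{j=1}^J\pi_j(x_j)\quad\text{for }x\in\Omega.\]
The map $\pi$ takes at most $(2JKb+1)^D$ values.

Let $C_j$ be the matrix indexed by $\ZZ/K_j\ZZ$ with $1$ at the positions $(x,x)$, with $-1$ at the positions $(x,x+1)$, and with zeros elsewhere. Its rank is $K_j-1$. Hence the tensor product $C=C_1\otimes\dots\otimes C_J$, which is indexed by $\Omega$, has rank $\prod_j(K_j-1)$. Its diagonal entries are equal to $1$.

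Let $x\neq y$ and $C(x,y)\neq0$. Then $y_j\in\{x_j,x_j+1\}$ for all $j$, and
\[\pi(y)-\pi(x)=\sum_{j:\ y_j\neq x_j}v_{j,y_j}.\]
This sum is nonzero by our assumption. Consequently, the restriction of $C$ to any fibre of $\pi$ is an identity matrix, and the fibre has at most $\prod_j(K_j-1)$ elements. The number of nonempty fibres is therefore at least
\[\prod_{j=1}^J\frac{K_j}{K_j-1}\geq\left(\frac K{K-1}\right)^J,\]
which contradicts \eqref{many}.
\end{proof}

\section{Proof of the main claim}\label{mainproof}
We now show that every long window provides a list with zero sum. No assumption on the imbalance is needed here.

\begin{lemma}\label{family}
There are $L,K\geq2$, depending only on $k$, $\kappa$ and $m$, with the following property. For each window $I$ of $L$ levels and each state $q$, there are a state $q'$ and a nonempty list of at most $K$ proper progressions in $I$ from $q$ to $q'$ whose $\Delta$-vectors have sum $\nul$.
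\end{lemma}
\begin{proof}
Let $Z=\kappa^\kappa$ be the number of maps of $Q$ into itself. Put
\[H=Z^m+m,\qquad N=\kappa!,\qquad R=2NZ^H+1,\qquad K=\kappa Z^m,\]
and choose $\ell$ with $k^\ell\geq H$.

We first divide $I$ into smaller windows. Color each pair $i<j$ of multiples of $\ell$ in $I$ by the set of all maps $t_{[i,j)}(x)$. There are at most $2^Z$ colors. If $L$ is large enough in terms of $k$, $\kappa$ and $m$, then Ramsey's theorem gives multiples $i_0>i_1>\dots>i_R$ of $\ell$ in $I$, all pairs of which have the same color $\Sg$. By \eqref{split}, the set $\Sg$ is closed under composition.

To each of the $NZ^H$ windows $F=[i_{2a},i_{2a-1})$ assign the sequence of maps $t_F(0),\dots,t_F(H-1)$. Some $N$ of these windows receive the same sequence, say $f_0,\dots,f_{H-1}$. Call them $F_1,\dots,F_N$, from the top down. Then $[i_R,i_0)$ is divided into consecutive windows
\[G_0,\ F_1,\ G_1,\ F_2,\ \dots,\ F_N,\ G_N.\]
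Each $G_a$ is nonempty and has its ends among $i_0,\dots,i_R$. Hence every element of $\Sg$ is the map of some $G_a$-number.

Next we choose suitable states. Let $q_0$ be the state reached from $q$ by the digits $0$ in the part of $I$ above $G_0$. The set $q_0\Sg$ is invariant under $\Sg$. Let $Q_0$ be a minimal nonempty invariant subset of it. By minimality, $p\Sg=Q_0$ for each $p\in Q_0$. Fix $p^*\in Q_0$, and choose $g_p\in\Sg$ with $pg_p=p^*$ for each $p\in Q_0$.

Let $e\in\Sg$ be such that $U=Q_0e$ has the least possible number of elements. For $f\in\Sg$, the set $Ufe=Q_0efe$ is contained in $U$, and it is not smaller than $U$. Thus $fe$ permutes $U$, and $(fe)^N$ is the identity on $U$.

For $p\in U$ and $0\leq r<H$, let $x(p,r)$ be the $I$-number whose digits are
\begin{itemize}
\item in $G_0$, those of a number whose map sends $q_0$ to $p$;
\item in each of $F_1,\dots,F_N$, those of $r$;
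\item in each of $G_1,\dots,G_{N-1}$, those of a number with the map $e$;
\item in $G_N$, those of a number with the map $eg_p$;
\item zeros elsewhere.
\end{itemize}
The digits outside $F_1,\dots,F_N$ are chosen independently of $r$. Therefore $x(p,r)=x(p,0)+rd$ for some $d>0$. When $x(p,r)$ is read from the state $q$, the window $F_a$ is entered in the state $p(f_re)^{a-1}$, and $G_N$ is left in the state
\[p(f_re)^Ng_p=pg_p=p^*.\]
Hence all numbers $x(p,r)$ lead from $q$ to the same state $q'$.

Consider now
\[\Phi(r)=\sum_{p\in U}P_I(q,x(p,r)),\]
and split it by \eqref{split} into the contributions of the individual windows. For a window other than $F_1,\dots,F_N$, the digits do not depend on $r$, and the entering states depend on $r$ only through $f_r$. Its contribution is thus a function of $f_r$. The states $p(f_re)^{a-1}$ entering $F_a$ run through $U$ as $p$ does. The contribution of $F_a$ is therefore
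\[\sum_{p\in U}P_{F_a}(p,r),\]
and by \eqref{step} its increment from $r$ to $r+1$ is a function of $f_r$. We conclude that
\[\varphi(r):=\Phi(r+1)-\Phi(r)\]
depends only on the pair $(f_r,f_{r+1})$.

By the pigeonhole principle, there are $0\leq r<r'\leq Z^m$ such that $f_{r+h}=f_{r'+h}$ for $h=0,\dots,m-1$. Take the proper progressions
\[\big(x(p,s),\,x(p,s+1),\dots,x(p,s+m)\big),\qquad p\in U,\quad r\leq s<r'.\]
There are at most $K$ of them. For $1\leq h\leq m-1$, the $h$th entries of their $\Delta$-vectors add up to
\[\sum_{s=r}^{r'-1}\big(\varphi(s+h)-\varphi(s+h-1)\big)=\varphi(r'+h-1)-\varphi(r+h-1)=\nul.\qedhere\]
\end{proof}

The three lemmas combine as follows.

\begin{theorem}\label{main}
For all $k,\kappa,m\geq2$ there are $\ep>0$ and $n_0$ with the following property. If $\w$ has width at most $\kappa$ in base $k$, then every factor $u$ of $\w$ with $|u|\geq n_0$ and $B(u)\leq|u|^\ep$ contains an abelian $m$-power.

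In particular, every word of bounded width and of abelian complexity $n^{o(1)}$ contains arbitrarily large abelian powers.
\end{theorem}
\begin{proof}
Take $L$ and $K$ from Lemma \ref{family}, put $D=\kappa(m-1)$, and choose $\ep>0$ with
\[k^{\ep LD}<\frac K{K-1}.\]
Define $J$ by $2k^{JL}\leq|u|<2k^{(J+1)L}$. If $n_0$ is large enough, then \eqref{many} holds with $b=B(u)$.

The word $u$ contains a block $W_{JL}(q_J)$. For $j=J,J-1,\dots,1$, apply Lemma \ref{family} to the window $I_j=[(j-1)L,jL)$ and the state $q_j$, and call the resulting state $q_{j-1}$. Each $W_{jL}(q_j)$ is a factor of $u$. By \eqref{size}, we have obtained $J$ lists of $\Delta$-vectors of norm at most $B(u)$ and of dimension at most $D$, each list with sum $\nul$.

By Lemma \ref{rank}, we can select one of the proper progressions in each of some nonempty set of windows so that the $\Delta$-vectors add up to $\nul$. In every other window $I_j$, select a constant progression from $q_j$ to $q_{j-1}$; its $\Delta$-vector is $\nul$. Lemma \ref{add} joins the selected progressions into a proper progression in $[0,JL)$ with $\Delta$-vector $\nul$. This is an abelian $m$-power in $u$.

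The last claim follows from \eqref{slide}.
\end{proof}

\begin{remark}
For a word over a finite set of integers, the same proof works with $\Psi(u)$ replaced throughout by the sum of the letters of $u$. It then produces additive $m$-powers.
\end{remark}

\section{Morphic words}
Let $\sigma$ be a morphism on an alphabet $\Sigma$, and let $\tau:\Sigma\to A$ be a coding. For $b\in\Sigma$, let $\Sigma_b$ be the set of letters occurring in the words $\sigma^n(b)$, $n\geq0$. Let $M_b$ and $T_b$ be the matrices with columns $\Psi(\sigma(c))$ and $\Psi(\tau(c))$, $c\in\Sigma_b$, the rows of $M_b$ being indexed by $\Sigma_b$ as well. Letters $b,c$ belong to the same \emph{class} if $\Sigma_b=\Sigma_c$.

After replacing $\sigma$ by a computable power, we may and do assume that the submatrix corresponding to each class is primitive or is the $1\times1$ zero matrix. A class is \emph{expanding} if its matrix has spectral radius greater than $1$. Any other class consists of a single letter $c$, which occurs at most once in $\sigma(c)$.

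We call $\sigma^j(c)$ a \emph{tile of level $j$}. It is well known (see \cite{ss}) that
\begin{align}\label{growth}
|\sigma^j(c)|\asymp(j+1)^e\beta^j,
\end{align}
where $\beta\geq1$ is the spectral radius of $M_c$ and $e\geq 0$ depends on $c$. In this section, implied constants depend only on $\sigma$ and $\tau$. A letter is \emph{bounded} if its tiles have bounded length, and \emph{growing} otherwise. The morphism is \emph{pushy} if its tiles contain arbitrarily long factors made of bounded letters.

A letter $b$ is \emph{basic} if its class is expanding and no other class in $\Sigma_b$ is expanding. Then the spectral radius $\alpha$ of $M_b$ is a simple eigenvalue. Let $\nu$ be the corresponding nonnegative eigenvector with sum $1$. For a word $y$ over $\Sigma_b$, put
\[\delta(y)=\Psi(\tau(y))-|y|\,T_b\nu=E_b\Psi(y),\qquad\text{where } E_b=T_b(\mathrm{Id}-\nu\mathbf 1^{\top}).\]
Let $\mu_b$ be the monic polynomial of least degree with $E_b\,\mu_b(M_b)=0$. We say that $b$ is \emph{flat} if it is basic and all roots of $\mu_b$ lie in the closed unit disc.

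Since $E_b\nu=\nul$, the polynomial $\mu_b$ divides the minimal polynomial of $M_b$ on the quotient by the line $\mathbb R\nu$. The two polynomials are equal if $\tau$ is the identity. In that case, the roots of $\mu_b$ are exactly the eigenvalues of $M_b$ other than $\alpha$.

The first two lemmas use the standard factorization into tiles (compare \cite{adam}).

\begin{lemma}\label{tiles}
Suppose that $\sigma$ is not pushy. Then
\begin{enumerate}
\item\label{t1} every growing letter has $\beta>1$ in \eqref{growth};
\item\label{t2} every factor $y$ of $\sigma^n(b)$ is a product of tiles of letters from $\Sigma_b$, with $O(1)$ tiles of each level, such that the highest level either is zero or contains a tile of a growing letter;
\item\label{t3} there is $\gamma>0$ such that every sufficiently long factor $y$ of a tile contains a tile $\sigma^j(c)$ of length at least $\gamma|y|$, with $c$ in an expanding class.
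\end{enumerate}
\end{lemma}
\begin{proof}
If \eqref{t1} fails, choose a growing letter $c$ with $\beta=1$ and with $\Sigma_c$ minimal. All other letters of $\Sigma_c$ are bounded, and $\sigma^j(c)$ contains $c$ at most once. Then $\sigma$ is pushy.

If $y$ is longer than a suitable constant, then $y=s\,\sigma(y')\,p$, where $|s|,|p|=O(1)$ and $y'$ is a factor of $\sigma^{n-1}(b)$ long enough to contain a growing letter. Repeating this until $y'$ is not longer than the constant, we get \eqref{t2}.

In this factorization, the tiles of any one growing letter have total length at most a constant times the longest of them, by \eqref{t1} and \eqref{growth}. The tiles of bounded letters have total length $O(\log|y|)$, since the highest level is $O(\log |y|)$. Hence some tile $\sigma^j(c)$ of a growing letter covers a fixed proportion of a long $y$. If the class of $c$ is not expanding, then $\sigma^j(c)$ is a product of at most one letter $c$ and of $O(1)$ tiles of each level below $j$, with letters in $\Sigma_c\setminus\{c\}$. The same estimate shows that one of these, with a growing letter, covers a fixed proportion of $\sigma^j(c)$. After at most $|\Sigma|$ such steps we obtain \eqref{t3}.
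\end{proof}

\begin{lemma}\label{flat}
If $\sigma$ is not pushy and $b$ is flat, then there is $C$ such that $\norm{\delta(y)}=O(\log^C(|y|+2))$ for all factors $y$ of the words $\sigma^n(b)$.
\end{lemma}
\begin{proof}
The vectors $\delta(\sigma^j(c))$ are the columns of $E_bM_b^j$. They satisfy a linear recurrence with characteristic polynomial $\mu_b$, so they grow at most polynomially in $j$. The factorization in Lemma \ref{tiles}\eqref{t2} uses only levels $O(\log(|y|+2))$.
\end{proof}

The next two lemmas describe two obstructions to large abelian powers. The first one is an expanding root.

\begin{lemma}\label{expand}
Let $\sigma$ be primitive with spectral radius $\alpha>1$, and suppose that $b$ is not flat. Then the abelian powers in the words $\tau(\sigma^n(b))$ have bounded exponent.
\end{lemma}
\begin{proof}
Let $\theta$ be the largest modulus of a root of $\mu_b$. We have $\theta>1$ by assumption, and $\theta<\alpha$ by primitivity. The Jordan form of $M_b$, applied to the rows of $E_b$, gives
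\[a_j:=\max_{c\in\Sigma}\norm{\delta(\sigma^j(c))}\asymp(j+1)^e\theta^j\]
for some $e\geq0$. All tiles of level $j$ have length $\asymp\alpha^j$. By Lemma \ref{tiles}\eqref{t2}, a factor $y$ of length at most $\alpha^h$ satisfies $\delta(y)=O(a_h)$.

Let $u=u_1\cdots u_m$ be a factor of $\sigma^n(b)$ such that the words $\tau(u_i)$ have the same Parikh vector. Define $h$ by $\alpha^{h-1}<|u_1|\leq\alpha^h$, and put $\lambda=\delta(u_1)/|u_1|$. A factor $y$ of $u$ consists of whole parts and of at most two incomplete ones. Hence
\begin{align}\label{linear}
\delta(y)=|y|\lambda+O(a_h).
\end{align}

Fix $t\geq1$. If $m$ is large enough in terms of $t$, then by primitivity $u$ contains all tiles of levels $h+t$ and $h+2t$. Applying \eqref{linear} to the latter, we get $\lambda=O(a_{h+2t}\alpha^{-h-2t})$. Applying it to the former, we then get
\[a_{h+t}=O(\alpha^{-t}a_{h+2t}+a_h).\]
Division by $a_{h+t}$ yields
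\[1=O\big((\theta/\alpha)^t+\theta^{-t}\big),\]
with a constant independent of $h$ and $t$. This is false for large $t$.
\end{proof}

The second obstruction is one expanding class lying below another.

\begin{lemma}\label{jump}
Let $\tau$ be the identity, and let $b$ be a letter of an expanding class $\Cl$ that is not flat. Then the abelian powers in the words $\sigma^n(b)$ that contain a letter of $\Cl$ have bounded exponent.
\end{lemma}
\begin{proof}
Let $u=u_1\cdots u_m$ be such a power in $\sigma^n(b)$. Each part contains the same number $R\geq1$ of letters from $\Cl$. Let $\zeta$ be the primitive morphism on $\Cl$ obtained from $\sigma$ by deleting all other letters. Let $\alpha>1$ be its spectral radius, and $\nu$ the corresponding eigenvector with sum $1$. The same deletion turns $u$ into an abelian $m$-power in $\zeta^n(b)$. If $\zeta$ has a second eigenvalue outside the closed unit disc, we are done by Lemma \ref{expand}.

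Suppose that it has not. Then Lemma \ref{flat} applies to $\zeta$. Moreover, $b$ is not basic for $\sigma$, since otherwise it would be flat. Hence the fastest growth \eqref{growth} among the letters of $\Sigma_b\setminus\Cl$ is $g_j=(j+1)^e\beta^j$ with $\beta>1$. Let it be attained by the letter $c_1$.

For each $j\leq n$, the word $\sigma^n(b)=\sigma^j(\sigma^{n-j}(b))$ is divided into tiles of level $j$. Call such a tile \emph{inner} if its letter is in $\Cl$, and \emph{outer} otherwise. An inner tile of level $j$ contains $\asymp\alpha^j$ letters from $\Cl$, and an outer tile contains none. An \emph{insertion} of level $j$ is an outer tile of level $j$ lying in an inner tile of level $j+1$. Each occurrence of a letter outside $\Cl$ lies in exactly one insertion.

Define $h$ by $\alpha^h\leq R<\alpha^{h+1}$. Since $u$ has $mR$ letters from $\Cl$, for any fixed $t$ and all sufficiently large $m$ we have $n\geq h+t$, and $u$ contains a whole inner tile of level $h+t$. Call an occurrence of a letter \emph{heavy} if it lies in an insertion of level at least $h$, or equivalently in an outer tile of level $h$.

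We claim that the numbers of heavy letters in any two parts differ by $O(g_h)$. Fix a part $u_i$ and a level $j<h$. The letters of the inner tiles of level $j+1$ that meet $u_i$ form a factor $v$ of $\zeta^{n-j-1}(b)$ with
\[|\zeta^{j+1}(v)|=R+O(\alpha^j).\]
Thus $|v|=O(\alpha^{h-j})$, and Lemma \ref{flat} gives $\Psi(v)=|v|\nu+O((h-j)^C)$. Applying the matrix of $\zeta^{j+1}$ and summing the coordinates, we obtain $R=|v|\alpha^{j+1}+O(\alpha^j(h-j)^C)$. Hence
\[\Psi(v)=R\alpha^{-j-1}\nu+O((h-j)^C).\]
The insertions of level $j$ in an inner tile of level $j+1$ have total length $O(g_j)$, and this length is determined by the letter of the tile. All but at most two of the tiles counted by $v$ lie within $u_i$. The number of letters of $u_i$ in insertions of level $j$ is therefore independent of $i$ up to an error $O(g_j(h-j)^C)$. As $\beta>1$, these errors sum to $O(g_h)$ over $j<h$. The parts have equal length and equally many letters from $\Cl$, so the claim follows.

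Choose a constant $t_0$ such that inner tiles of level $h+t_0$ contain at least $3R$ letters from $\Cl$. For large $m$, one such tile lies in $u$, and then it contains a whole part. It has $O(g_h)$ heavy letters. By the claim, every part has $O(g_h)$ heavy letters.

Finally, there is $t_1$ such that $c_1$ occurs in $\sigma^{t_1}(c)$ for every $c\in\Cl$. Given $t$, for large $m$ the word $u$ contains an inner tile of level $h+t+t_1$, and thus an outer tile $\sigma^{h+t}(c_1)$. All letters of this tile are heavy. It meets at most two parts, since it has no letter from $\Cl$. Therefore $g_{h+t}=O(g_h)$ with a constant independent of $h$ and $t$, which is false for large $t$.
\end{proof}

We need two known results. In the first one, $\sigma$ generates a fixed point $\sigma^\omega(a)$ that contains all letters of $\Sigma$.

\begin{fact}[\cite{er}]\label{pushy}
It is decidable whether $\sigma$ is pushy. If it is, then all powers of some nonempty word are factors of $\sigma^\omega(a)$.
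\end{fact}

The second one is a consequence of the quasipolynomial bound for sets without arithmetic progressions.

\begin{fact}[\cite{openai}]\label{dense}
For all fixed $m$ and $C$, and all sufficiently large $N$, every subset of $\{1,\dots,N\}$ with at least $N/\log^CN$ elements contains an arithmetic progression of $m+1$ distinct terms.
\end{fact}

\begin{theorem}\label{criterion}
Let $\w=\tau(\sigma^\omega(a))$, where all letters of $\Sigma$ occur in $\sigma^\omega(a)$. Suppose that $\sigma$ is uniform, or $\sigma$ is primitive, or $\tau$ is the identity. Then the following conditions are equivalent, and they are decidable from $\sigma$, $\tau$ and $a$.
\begin{enumerate}
\item[(i)] The word $\w$ contains arbitrarily large abelian powers.
\item[(ii)] There is an infinite word $\z$, all of whose factors are factors of $\w$, with $\rho_\z(n)=O(\log^Cn)$ for some $C$.
\item[(iii)] The morphism $\sigma$ is pushy, or some letter is flat.
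\end{enumerate}
\end{theorem}
\begin{proof}
Assume (iii). If $\sigma$ is pushy, Fact \ref{pushy} gives a periodic word $\z$. Otherwise, let $b$ be flat. By K\"onig's lemma, there is an infinite word $\z$ each prefix of which is a factor of some $\tau(\sigma^n(b))$. It satisfies (ii) by Lemma \ref{flat}.

Assume (ii). If $\sigma$ is uniform, then (i) follows from \eqref{slide} and from Theorem \ref{main}, applied to long prefixes of $\z$. In the other cases we use the coloring argument known for bounded abelian complexity (compare \cite{rsz}), with Fact \ref{dense} in place of van der Waerden's theorem. Let $S(x)$ be the Parikh vector of the prefix of $\z$ of length $x$, and let $\xi$ be a limit point of $S(x)/x$. Cutting long prefixes into factors of length $x$, we get $\norm{S(x)-x\xi}\leq\rho_\z(x)$ from \eqref{slide}. Divide $\mathbb R^A$ into half-open cubes of side $1/2$, and color $x\in\{1,\dots,N\}$ by the cube containing $S(x)-x\xi$. The number of colors is bounded by a fixed power of $\log N$. By Fact \ref{dense}, for large $N$ some color contains a progression of $m+1$ terms. The second differences of $S$ along it are integer vectors of norm less than $1$. They vanish, and we have an abelian $m$-power.

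Assume now that (iii) fails, and let $u$ be a factor of $\sigma^\omega(a)$ such that $\tau(u)$ is an abelian $m$-power with $m$ large. By Lemma \ref{tiles}\eqref{t3}, the word $u$ contains a tile $\sigma^n(b)$ of length at least $\gamma|u|$, with $b$ in an expanding class. The tile covers at least $\gamma m-2$ consecutive parts. We bound $m$ in each of the three cases.

If $\sigma$ is primitive, we apply Lemma \ref{expand}. If $\sigma$ is uniform, the tile contains a tile $\sigma^{n-i}(c)$, where $i\leq|\Sigma|$ and $\Sigma_c$ is a single class. This smaller tile still covers a fixed proportion of $u$, and Lemma \ref{expand} applies to the restriction of $\sigma$ to $\Sigma_c$. If $\tau$ is the identity, then $u$ contains a letter from the class of $b$. Hence every part does, and Lemma \ref{jump} applies. Thus (i) fails.

It remains to decide (iii). The first alternative is decidable by Fact \ref{pushy}. For a basic letter $b$, the polynomial $\mu_b$ is found by linear algebra over the number field $\mathbb Q(\alpha)$. Its roots are algebraic numbers, whose moduli can be compared with $1$ exactly.
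\end{proof}

\begin{corollary}\label{second}
An infinite fixed point generated by a primitive morphism contains arbitrarily large abelian powers if and only if all eigenvalues of the incidence matrix, except the dominant one, have modulus at most $1$.
\end{corollary}

\section{Examples}
In a paper-folding word, two blocks of the same level in base $2$ can differ only at the ends of their two halves. The width is therefore at most four. The estimate in \cite[Section 3]{holub} gives $B(u)=O(\log|u|)$ for long factors $u$. Thus Theorem \ref{main} contains the theorem of \cite{holub}, for every sequence of instructions.

The square-free fixed point of $0\mapsto012$, $1\mapsto02$, $2\mapsto1$ contains arbitrarily large abelian powers by Corollary \ref{second}, since the eigenvalues are $2$, $-1$ and $0$.

The Rudin--Shapiro word is obtained from
\[a\mapsto ab,\qquad b\mapsto ac,\qquad c\mapsto db,\qquad d\mapsto dc\]
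by coding $a,b$ as $1$ and $c,d$ as $-1$. The sums of the coded tiles of levels $0$, $1$ and $2$ are
\[(1,1,-1,-1),\qquad(2,0,0,-2),\qquad(2,2,-2,-2).\]
Hence $\mu_a(X)=X^2-2$, and the abelian powers in this word have bounded exponent.

For $p,q\geq1$, the morphism $0\mapsto0^p1^q$, $1\mapsto0^q1^p$ has eigenvalues $p+q$ and $p-q$. Its fixed point contains arbitrarily large abelian powers exactly when $|p-q|\leq1$. If $p-q=2$, then the numbers of zeros and ones in a tile of level $j$ differ by $2^j$. The abelian complexity is then $O(n^\eta)$ with $\eta=1/\log_2(p+q)$. Since $p+q$ can be arbitrarily large, the bound $n^{o(1)}$ in Theorem \ref{main} cannot be replaced by any fixed power of $n$.

Finally, some restriction on $\sigma$ or $\tau$ is needed in Theorem \ref{criterion}. Let
\[\sigma(a)=\sigma(b)=ab01abab,\qquad\sigma(0)=0001,\qquad\sigma(1)=0111,\]
and let $\tau$ send $a,0$ to $0$ and $b,1$ to $1$. The prefix $\sigma^n(ab)$ of $\sigma^\omega(a)$ has length $O(6^n)$. It is a product of $6^n$ copies of $ab$ and of words $\sigma^j(01)$, and each of these has equally many zeros and ones after coding. By Szemer\'edi's theorem, the positions of the copies of $ab$ contain arbitrarily long arithmetic progressions, so (i) holds. On the other hand, each factor of length $2\cdot8^{j+1}$ contains $\sigma^j(0)$ and $\sigma^j(1)$, and so has imbalance at least $2^j$. Hence (ii) fails. We do not know whether (i) is decidable for all morphic words.

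\end{document}
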